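# Global Stability Boundaries in Second-order Time-delayed Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Ferruzzo Correa and Piqueira found a region in the plane of the two partial derivatives of the coupling function where an equilibrium of a symmetric second-order network is linearly stable for every time-delay. We show that the same region governs the nonlinear dynamics. If the gradient of a generic coupling function takes its values in a compact subset of the region, all synchronous solutions converge exponentially to one equilibrium, whatever the delay. The same holds for all solutions, on any directed graph with any constant delays, when the condition is imposed on the mean of one derivative and the root mean square of the other. The estimates are independent of the size of the network, and the region cannot be enlarged. We also construct a network whose linearizations are all stable for all delays and which has a periodic solution, so the linear test alone is not sufficient on general graphs. A Phase-Locked Loop network is treated as an application.

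**Keywords:** oscillator networks, time-delay, global stability, Kalman conjecture, synchronous and asynchronous solutions.

## 1 Introduction

For first-order phase oscillators with delayed coupling, the sign of one derivative decides the stability of synchronization [2]. For second-order oscillators with a generic coupling $f(\phi_i,\phi_{j\tau})$, Ferruzzo Correa and Piqueira [1] replaced this sign by a region in the plane of the two partial derivatives, their Region I. The linear theory has since been developed much further. There are delay-dependent criteria for inertial oscillators on general graphs [3, 4] and a characterization of delay-independent stability for linear equations [5]. A delay-independent bound for heterogeneous delays, due to Münz, Papachristodoulou and Allgöwer, has recently been applied to swarmalators [6]. All of these results concern small perturbations.

Whether stability of every linearization implies global stability is the question of Kalman [7] and of Markus and Yamabe [8]. For one nonlinearity of one variable, the small-gain theorem [9] and multiplier methods [10] apply. In that setting Zhang, Tugal, Carrasco and Heath [11] proved Kalman's conjecture for delayed plants without zeros or resonant poles. For general nonlinearities, the global tests known to us bound each coefficient or derivative separately, as in Berezansky, Braverman and Idels [12] and Leishman and Webb [13]. These tests allow variable delays, but they cannot use a condition that links the two derivatives point by point.

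Here we settle the question for a generic coupling of two variables. The answer is positive in all of Region I for synchronous solutions, and on every graph in its parabolic part. For all-to-all networks it is also positive in the remaining wedge. For general graphs it is negative in that wedge.

Section 2 sets up the model. Section 3 proves the main inequality and the stability results, and then gives the counterexample. Section 4 treats the PLL network, and Section 5 concludes.

## 2 The network model

We consider

$$
\ddot\phi_i+\dot\phi_i=\sum_{j=1}^N a_{ij}F_i\big(\phi_i(t),\phi_j(t-\tau_{ij})\big),\qquad i=1,\dots,N, \tag{1}
$$

where $F_i\in C^1(\mathbb R^2)$, $a_{ij}\ge0$, $\sum_ja_{ij}=1$ and $0\le\tau_{ij}\le\bar\tau$. Phases are real variables and initial histories are $C^1$.

After time is rescaled by the damping $b_0$, the second-order model of [1] is the case of uniform weights over the neighbours, a common delay, and $F_i=F=(\Omega+Kf)/b_0^2$. Its synchronous solutions obey the case $N=1$,

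$$
\ddot\phi+\dot\phi=F\big(\phi(t),\phi(t-\tau)\big). \tag{2}
$$

Write $q_i=\partial_xF_i(x,y)$ and $r_i=\partial_yF_i(x,y)$. For $x\in\mathbb R$ and $y\in\mathbb R^N$, put

$$
\Phi_i=\sum_ja_{ij}F_i(x,y_j),\qquad Q_i=\sum_ja_{ij}q_i(x,y_j),\qquad R_i=\Big(\sum_ja_{ij}r_i(x,y_j)^2\Big)^{1/2}.
$$

The distance of a solution from an equilibrium $\phi^*$ is

$$
\|\phi\|_t=\max_i\ \max_{t-\bar\tau\le s\le t}\big(|\phi_i(s)-\phi_i^*|+|\dot\phi_i(s)|\big).
$$

## 3 The second-order oscillator network

### 3.1 The linear boundary

Region I of [1] is

$$
\mathcal R=\{(q,r):q+H(r)<0\},\qquad H(r)=\begin{cases}|r|,&|r|\le 1/2,\\ r^2+1/4,&|r|\ge1/2.\end{cases}
$$

It consists of the *wedge* $\mathcal W=\{-1/2\le q<0,\ |r|<-q\}$ and the *parabolic part* $\{q\le-1/2,\ r^2<-q-1/4\}$. Since $H(r)=\inf_{0<\nu\le1}(r^2/\nu+\nu/4)$, it is also the union of the sets

$$
\mathcal P_\nu=\{(q,r):q+r^2/\nu+\nu/4<0\},\qquad 0<\nu\le1.
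$$

No larger region can guarantee stability for all networks and delays. Indeed, take $F=qx+ry$ and two mutually coupled nodes, with characteristic equations $\lambda^2+\lambda-q=\pm re^{-\lambda\tau}$. If $q+|r|\ge0$, there is a real root $\lambda\ge0$. At any other point outside $\mathcal R$ we have $q<-1/2$ and

$$
r^2\ge-q-1/4=\min_\omega|i\omega-\omega^2-q|^2 .
$$

The minimum is attained at some $\omega>0$, so there is an imaginary root for some $\tau$.

Our hypothesis is the following.

**(A)** There are a closed interval $J$, possibly $\mathbb R$, and a compact set $\Sigma\subset\mathcal R$ such that $(Q_i,R_i)\in\Sigma$ for all $i$, $x\in J$ and $y\in J^N$.

By compactness there are $\gamma\in(0,1)$ and $\varepsilon,\Lambda>0$ such that, on $\Sigma$,

$$
q+H(r/\gamma)<0,\qquad q+|r|\le-\varepsilon,\qquad |q|+|r|\le\Lambda .
$$

### 3.2 A bound on the instantaneous frequencies

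Fix a node of a solution that stays in $J$. Write $x=\phi_i$, $y_j(t)=\phi_j(t-\tau_{ij})$, and

$$
v=\dot x,\qquad w=v+\dot v=\Phi_i(x,y),\qquad U=\gamma\Big(\sum_ja_{ij}\dot y_j^2\Big)^{1/2}.
$$

Let $\Delta$ denote the increment over a time interval $I$.

**Lemma 1.** *Under (A), every interval $I$ satisfies*

$$
\Delta x\,\Delta w\ge0\quad\Longrightarrow\quad \Delta x\,(\Delta x+4\Delta w)\le\Big(\int_IU\Big)^2. \tag{3}
$$

*Proof.* By symmetry, assume $\Delta x>0$ and $\Delta w\ge0$. Put $Y=\gamma(\sum_ja_{ij}\Delta y_j^2)^{1/2}$, so that $Y\le\int_IU$. The mean value theorem and the Cauchy–Schwarz inequality give $(Q,R)\in\Sigma$ such that, with $\rho=R/\gamma$,

$$
0\le\Delta w\le Q\Delta x+\rho Y<-H(\rho)\Delta x+\rho Y.
$$

As $H(\rho)\ge\rho$, this forces $Y>\Delta x$. If $\rho\ge1/2$, then

$$
4\Delta x\Delta w\le Y^2-\Delta x^2-(Y-2\rho\Delta x)^2 .
$$

If $\rho\le1/2$, then $4\Delta x\Delta w\le2\Delta x(Y-\Delta x)\le Y^2-\Delta x^2$. ∎

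The next lemma is the main step. We apply (3) between times at which $p=v+2\dot v$ takes the same value, and integrate over that value. Slicing by levels is familiar from the theory of monotone nonlinearities [10], and the function $z$ below is a variant of F. Riesz's rising sun construction.

**Lemma 2.** *Let $x\in C^2[0,T]$, and let $U\ge0$ be continuous. Put $v=\dot x$, $w=v+\dot v$ and $p=v+2\dot v$. If (3) holds on every subinterval, then*

$$
\int_0^Tv^2\le\int_0^TU^2+v(0)^2+m_0D, \tag{4}
$$

*where $m_0=\max(|v(0)|,|p(0)|)$ and $D=\max_t|x(t)-x(0)|$.*

*Proof.* Put $m=\max(p,v)$ and

$$
z(t)=\max_{t\le t'\le T}\ \min\Big\{p(t'),\ \min_{[t,t']}m\Big\}.
$$

This function is continuous and $p\le z\le m$. We have $z(t)>c$ exactly when some $t'\ge t$, called a *witness*, satisfies $p(t')>c$ and $m>c$ on $[t,t']$. In that case $z>c$ on all of $[t,t']$.

Let $c\ge0$, and let $I=(s_0,s_1)$ be a component of $\{z>c\}\cap(0,T)$. It has three properties.

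(i) *$p(s_1)\ge c$.* A witness for $t\in I$ lies in $[t,s_1]$, and we let $t\to s_1$.

(ii) *$\min(v,c)$ is nondecreasing on $[s_0,s_1]$.* Wherever $v<c$ in $I$, we have $p>c$, so $\dot v=(p-v)/2>0$.

(iii) *If $s_0>0$, then $v(s_0)\le p(s_0)=c$.* Here $z(s_0)=c$. If $m(s_0)>c$, a witness for a point of $I$ would also be a witness for $s_0$. Hence $m(s_0)=c$. If $p(s_0)<c$, then $v(s_0)=c$ and $\dot v(s_0)<0$. This gives $m<c$ just after $s_0$, a contradiction.

Suppose now that $c>0$ and $s_0>0$. By (i)–(iii), $\Delta p\ge0$ and $\Delta v\ge0$. Since $2w=p+v$, we get $4\Delta w\ge2\Delta v\ge0$. Set

$$
P=\int_Ip=\Delta x+2\Delta v\ge\Delta x,\qquad B=\int_I(z-p)\ge0.
$$

If $\Delta x>0$, then (3) and the Cauchy–Schwarz inequality give

$$
\Delta x\,P\le\Big(\int_IU\Big)^2\le(P+B)\int_I\frac{U^2}{z}.
$$

Since $\Delta x\,P/(P+B)\ge\Delta x-B$, it follows that

$$
\int_I(v+p-z)=\Delta x-B\le\int_I\frac{U^2}{z}. \tag{5}
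$$

If $\Delta x\le0$, (5) is trivial. A component with $s_0=0$ exists only for $c\le z(0)\le m_0$, and for it the left side of (5) is at most $D$.

Let $S$ be a component of $\{z>0\}\cap(0,T)$. Sum (5) over the components contained in $S$ and integrate over $c>0$. By Fubini's theorem, this multiplies each integrand by $z$. Moreover,

$$
z(v+p-z)=pv+(z-p)(v-z)\ge pv,
$$

because either $z=p$ or $p<z\le v$. Therefore

$$
\int_Spv\le\int_SU^2+m_0D\,\mathbf 1_{\{\inf S=0\}}. \tag{6}
$$

The same construction for $-x$ gives a function $\tilde z$ and intervals $\tilde S$ that also satisfy (6). Any $S=(s_0,s_1)$ and $\tilde S=(\tilde s_0,\tilde s_1)$ are disjoint or nested. Otherwise, up to symmetry, $s_0<\tilde s_0<s_1<\tilde s_1$. Property (iii) for $-x$ gives $v(\tilde s_0)\ge0$. Properties (i) and (ii) for $S$ then give $p(s_1)\ge0$ and $v(s_1)\ge0$. Thus $\tilde z(s_1)\le0$, which contradicts $s_1\in\tilde S$.

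Each family consists of disjoint intervals, so every interval lies in a maximal one of the combined family. The maximal intervals are disjoint and cover $\{p\ne0\}\cap(0,T)$, and at most one starts at $0$. Summing (6) over them gives $\int_0^Tpv\le\int_0^TU^2+m_0D$. Finally, $pv=v^2+\frac{d}{dt}v^2$. ∎

### 3.3 Global stability

**Theorem 1.** *Assume (A), and let $\phi^*\in J^N$ be an equilibrium of (1). There are $C,\mu>0$, depending only on $\Sigma$ and $\bar\tau$, such that every solution with values in $J^N$ on $[-\bar\tau,T]$ satisfies*

$$
\|\phi\|_t\le Ce^{-\mu t}\|\phi\|_0,\qquad 0\le t\le T. \tag{7}
$$

*If $J=\mathbb R$, there is exactly one equilibrium, and it is globally exponentially stable.*

*Proof.* The map $x\mapsto\big(x_i+\Phi_i(x_i,x)/\Lambda\big)_i$ has Lipschitz constant at most $1-\varepsilon/\Lambda$ on $J^N$ in the maximum norm. For $J=\mathbb R$, this gives existence and uniqueness of the equilibrium. In all cases, after translating $\phi^*$ to $0$, it gives

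$$
\varepsilon|x|_\infty\le\max_i|\Phi_i(x_i,x)|. \tag{8}
$$

Constants below depend only on $\Sigma$ and $\bar\tau$. Put

$$
\delta=\|\phi\|_0,\qquad M=\max_{0\le t\le T}\|\phi\|_t,\qquad E(s)=\max_i\int_s^Tv_i^2 .
$$

Note that $|w_i(t)|\le\Lambda\|\phi\|_t$. Lemmas 1 and 2, applied on $[s,T]$ with $s\ge0$, give

$$
\int_s^Tv_i^2\le\gamma^2E(s-\bar\tau)+v_i(s)^2+2M\max(|v_i(s)|,|p_i(s)|). \tag{9}
$$

*The frequencies control the state.* Let $T_1=2\bar\tau+1\le t\le T$ and $e^2=E(t-T_1)$. On $[t-T_1,t]$, each phase differs from its value at $t$ by at most $\sqrt{T_1}\,e$. Hence

$$
w_i(s)=\Phi_i(\phi_i(t),\phi(t))+O(e)\qquad\text{for } s\in[t-\bar\tau-1,t].
$$

Let $\chi$ be a smooth bump of fixed shape and unit mass, supported in $[t-1,t]$. Then $\int\chi w_i=\int(\chi-\dot\chi)v_i=O(e)$. So $\Phi_i(\phi_i(t),\phi(t))=O(e)$, and (8) gives $\phi(t)=O(e)$.

Also, $|v_i|\le e$ somewhere in $[t-\bar\tau-1,t-\bar\tau]$. From $\dot v_i=w_i-v_i$ we obtain $v_i=O(e)$ on $[t-\bar\tau,t]$. Thus

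$$
\|\phi\|_t^2\le C\,E(t-T_1). \tag{10}
$$

*Boundedness.* Take $s=0$ in (9) and maximize over $i$. Since $E(-\bar\tau)\le E(0)+\bar\tau\delta^2$ and $\gamma<1$, we get $E(0)\le C\delta M$. Gronwall's inequality for $t\le T_1$ and (10) for $t\ge T_1$ give $M\le C\delta+C\sqrt{\delta M}$. Hence $M\le C\delta$ and $E(0)\le C\delta^2$.

*Decay.* Assume $\delta>0$, and fix $\vartheta\in(0,1)$. Since $|\dot v_i|\le C\delta$, a unit interval on which $|v_i|$ exceeds $\vartheta\delta$ somewhere contributes at least $\vartheta^3\delta^2/C$ to $\int v_i^2$. So there is $\ell=\ell(\vartheta)$ such that every $[s,s+\ell]\subset[0,T]$ contains a unit interval on which $|v_i|\le\vartheta\delta$.

By the mean value theorem, that unit interval contains a time $s_i$ with $|p_i(s_i)|\le5\vartheta\delta$. Applying (9) at $s_i$ for each node gives

$$
E(s+\ell)\le\gamma^2E(s-\bar\tau)+C\vartheta\delta^2 .
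$$

By iteration, $E(n(\ell+\bar\tau))\le C(\gamma^{2n}+\vartheta)\delta^2$. Choose $n$ large and $\vartheta$ small. Then (10) gives $\|\phi\|_{T_0}\le\delta/2$ at $T_0=n(\ell+\bar\tau)+T_1$, whenever $T\ge T_0$. Restarting at multiples of $T_0$ and using $M\le C\delta$ proves (7). ∎

### 3.4 Synchronous and asynchronous solutions

We now impose only the condition of [1], but at every point.

**Theorem 2.** *Suppose all gradients $(q_i,r_i)(x,y)$ lie in a compact set $\Gamma\subset\mathcal R$. Then (1) has a globally exponentially stable equilibrium for all delays, with constants depending only on $\Gamma$ and $\bar\tau$, in each of the following cases.*

*(a) Every node has one input. This includes equation (2), two-node networks and directed rings.*

*(b) The graph is arbitrary and $\Gamma\subset\mathcal P_\nu$ for some $\nu$. This includes every $\Gamma$ in the parabolic part of $\mathcal R$.*

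*(c) The network is all-to-all, with $a_{ij}=1/(N-1)$ for $j\neq i$, a common $F$ and a common delay, and $\Gamma\subset\mathcal W$.*

*Proof.* In case (a), $(Q_i,R_i)$ is a value of $(q_i,|r_i|)$. In case (b), the inequality defining $\mathcal P_\nu$ is linear in $(q,r^2)$, so averaging preserves it with a uniform margin. Theorem 1 applies in both cases.

In case (c) we may assume $N\ge3$. Choose $\gamma<1$ and $\varepsilon>0$ so that $|r|\le-\gamma q$ and $q\le-\varepsilon$ on $\Gamma$. Two nodes $i,j$ have $N-2$ inputs in common. Applying the mean value theorem to each pair of terms, we find that $\zeta=\phi_i-\phi_j$ satisfies

$$
\ddot\zeta+\dot\zeta+k(t)\zeta=b(t)\zeta(t-\tau),\qquad \varepsilon\le k\le\tfrac12,\qquad |b|\le\gamma\min(k,\tfrac14).
$$

We use a first-contact argument of Razumikhin type. For small $\mu>0$, the quantities $k'=k-\mu+\mu^2$ and $b'=be^{\mu\tau}$ satisfy $k'\le1/2$ and $|b'|<\min(k',1/4-\mu)$. Put $u=e^{\mu t}\zeta/M_0$ and $e=2\dot u$. Then

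$$
\dot e=-(1-2\mu)e-2k'u+2b'u(t-\tau).
$$

Define

$$
\mathcal D=\{|u|\le1,\ -\psi(-u)\le e\le\psi(u)\},\qquad \psi(u)=\begin{cases}1-u,&0\le u\le1,\\ \sqrt{1-2u-2u^2},&-1\le u\le0.\end{cases}
$$

Take $M_0$ to be a constant multiple of $\|\phi\|_0$, large enough that the initial history lies in the interior of $\mathcal D$. At a first contact with the boundary we have $|u(t-\tau)|\le1$. Up to a change of sign, there are three possibilities.

- If $u=-1$ and $e>0$, then $\dot u>0$.
- If $u,e\ge0$ and $u+e=1$, then
$$\tfrac{d}{dt}(u+e)\le-2(\tfrac14-\mu)e-2k'u+2|b'|(u+e)<0 .$$
- If $-1<u<0$ and $e=\psi(u)\ge1$, then
$$\tfrac{d}{dt}\big(\tfrac12e^2+u+u^2\big)\le e\big[-(1-2\mu)e+(1-2k')u+\tfrac12+2|b'|\big]<0 .$$

None of these allows arrival from the interior. So all differences of phases and frequencies are $O(e^{-\mu t}\|\phi\|_0)$.

Consequently $\phi_1$ solves (2) up to a forcing term of that size. By (a), equation (2) halves the distance to its equilibrium in a fixed time $T_0$. Gronwall's inequality then gives

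$$
\|\phi_1\|_{(n+1)T_0}\le\tfrac12\|\phi_1\|_{nT_0}+Ce^{-\mu nT_0}\|\phi\|_0,
$$

which implies exponential convergence. ∎

For example, $F=-\frac{11}2x+2y+\sin(y-4x)$ has $q+r^2+\frac14=\cos^2(y-4x)-\frac54<0$. It is therefore globally stable on every graph for all constant delays. Here $q$ reaches $-3/2$ and $r$ reaches $3$, and the linear coupling with these two values is unstable. No test that sees only the separate ranges of $q$ and $r$ can apply.

### 3.5 Periodic solutions inside Region I

The restrictions in Theorem 2 cannot all be removed.

**Theorem 3.** *There is a network (1) with a common delay and smooth couplings, whose gradients lie in a compact subset of $\mathcal W$, that has a nonconstant periodic solution.*

Every linearization of such a network is stable for all delays. Indeed, for $-1/2\le Q<0$ and $\operatorname{Re}\lambda\ge0$ we have $|\lambda^2+\lambda-Q|\ge-Q$, so the characteristic matrix is strictly diagonally dominant there.

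In the construction, a long chain of linear nodes focuses a small signal $\xi$ into a tall pulse $\eta$. One nonlinear node then rebuilds $\xi$ from shifted copies of the pulse.

*Proof.* **The two signals.** We use a standard fourth-moment bound for Weyl sums. Let $S_\beta(\theta)=\sum_{m=1}^ne^{i(m\theta+\beta m^3)}$. The numbers $m+m'$ and $m^3+m'^3$ determine $\{m,m'\}$. Hence the squared moduli of the Fourier coefficients of $S_\beta^2$ have a sum whose mean over $\beta$ is at most $2n^2$. There are fewer than $2n$ coefficients, so by Cauchy–Schwarz some $\beta\in(0,2\pi]$ has $|S_\beta|^2\le2n^{3/2}$ everywhere. Set

$$
\xi=\tfrac16n^{-3/4}\operatorname{Re}S_\beta,\qquad \eta=hD_n,\qquad h=\tfrac16n^{1/4},\qquad D_n(\theta)=\frac1n\sum_{m=1}^n\cos m\theta .
$$

Then $|\xi|<1/4$ and $|\eta|\le h$. The following bounds are elementary:

- $1-D_n\le n^2\theta^2/2$ for all $\theta$;
- $1-D_n\ge2n^2\theta^2/(3\pi^2)$ for $|\theta|\le\pi/n$;
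- $D_n\le1/2$ for $\pi/n\le|\theta|\le\pi$.

They give, as $n\to\infty$,

$$
n\,\frac{\int_{-\pi}^{\pi}|\theta|e^{\eta/2}}{\int_{-\pi}^{\pi}e^{\eta/2}}\le C\big(h^{-1/2}+n^2h^{1/2}e^{-h/4}\big)\longrightarrow0 .
$$

Fix a large $n$. Then fix a Taylor polynomial $g$ of $e^{y/2}$, of degree $G\ge2$, so accurate that $g>0$ and $|g'|\le0.6\,g$ for $|y|\le h+2$, and that the kernel $b=g(\eta)/\int_{-\pi}^\pi g(\eta)$ satisfies $n\int_{-\pi}^\pi|\theta|b\le1/2$.

**Rebuilding $\xi$.** For trigonometric polynomials $P$ of degree at most $n$, Bernstein's inequality $\|P'\|_\infty\le n\|P\|_\infty$ gives $\|b*P-P\|_\infty\le\frac12\|P\|_\infty$. By a Neumann series, there is such a polynomial $k$ with $b*k=1+\xi$ and $\|k-1\|_\infty\le1/2$.

Fix an integer $d>2nG$, and put $\theta_j=\theta_0+2\pi j/d$ for any $\theta_0$. Equally spaced quadrature at these points is exact for $b*k$. Hence

$$
\sum_{j=1}^dc_j\,g\big(\eta(\theta-\theta_j)\big)=1+\xi(\theta)\qquad\text{with all }c_j>0. \tag{11}
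$$

Let $V$ be the space of real trigonometric polynomials of degree at most $nG$. The coefficients of $g$ are positive, so all Fourier coefficients of $g(\eta)$ up to order $nG$ are positive. Since $d>2nG$, the left side of (11), as a linear function of $(c_j)\in\mathbb R^d$, maps onto $V$.

**The chain.** For a large integer $L$, put $\omega=(3\beta/4L)^{1/3}$ and $\tau=2\pi/(d\omega)$. Give each node $l=1,\dots,L+d$ the single input $l-1$ and the coupling

$$
F_l=\tfrac12\big((1-L^{-2})y-x\big).
$$

Let $\phi_0(t)=\xi(\omega t)$, and take the periodic response along the chain. Each link multiplies the $m$-th harmonic by

$$
\frac{(1-L^{-2})e^{-im\omega\tau}}{1+2im\omega-2m^2\omega^2}=(1-L^{-2})\exp\Big[-im\Big(\frac{2\pi}d+2\omega\Big)-\frac{4i}3m^3\omega^3+O(\omega^4)\Big].
$$

Write $\phi_{L+j}(t-\tau)=\eta_{L,j}(\omega t)$ for $j=1,\dots,d$. Let $L\to\infty$ along a subsequence on which $2L\omega+2\pi(L+1)/d$ converges modulo $2\pi$, and take $\theta_0$ to be the limit. Since $\frac43L\omega^3=\beta$ and $L\omega^4\to0$, the cubic phases cancel. Thus $\eta_{L,j}\to\eta(\cdot-\theta_j)$ as trigonometric polynomials of degree $n$.

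**Closing the loop.** Fix $\alpha>0$ with $4\alpha(1+\sum_jc_j)\max_{|y|\le h+2}g\le1/2$. Surjectivity onto $V$ persists under small perturbations. So for large $L$ there are $c_j^L>0$, tending to $c_j$, with

$$
\sum_jc_j^L\,g(\eta_{L,j})=(1+\xi)\Big(1+\frac{\omega^2\xi''+\omega\xi'}{\alpha}\Big). \tag{12}
$$

Put $\bar c=\sum_jc_j^L$. Give node $0$ the inputs $L+j$ with weights $c_j^L/\bar c$, and let

$$
\hat F(x,y)=\alpha\Big(\frac{\bar c\,g(y)}{1+x}-1\Big).
$$

With this coupling, (12) is exactly equation (1) at node $0$. For large $L$, on the rectangle $|x|\le1/2$, $|y|\le h+2$ we have $0<-\hat F_x\le1/2$ and $|\hat F_y|\le-0.9\,\hat F_x$.

It remains to extend $\hat F$ to the plane. Choose smooth maps $\sigma_1:\mathbb R\to[-\frac12,\frac12]$ and $\sigma_2:\mathbb R\to[-h-2,h+2]$ with derivatives in $[0,1]$, equal to the identity on $[-\frac14,\frac14]$ and $[-h-1,h+1]$ respectively. Set

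$$
F_0(x,y)=\hat F\big(\sigma_1(x),\sigma_2(y)\big)-\tfrac12\big(x-\sigma_1(x)\big).
$$

Then $-q_0$ is a convex combination of $-\hat F_x$ and $1/2$, and $|r_0|\le|\hat F_y|$. The gradient of $F_0$ therefore stays in a compact subset of $\mathcal W$. Finally, $F_0=\hat F$ along the periodic solution. ∎

## 4 Case study: the PLL network

The full-phase PLL coupling of [1] is $f=\sin(y-x)+\sin(y+x)$, with $0<\Omega<K$. We allow any graph and any constant delays. With $K_2=2K/b_0^2$, $\tilde x=x-\pi/2$ and $\tilde y=y-\pi/2$, we have

$$
F=\Omega/b_0^2-K_2\sin\tilde x\cos\tilde y,\qquad q=-K_2\cos\tilde x\cos\tilde y,\qquad r=K_2\sin\tilde x\sin\tilde y .
$$

The equilibrium $\phi^-$ of [1] is $\pi/2+\ell^*$, where $\ell^*=\frac12\arcsin(\Omega/K)$.

On $J=[\pi/2-\ell,\pi/2+\ell]$ with $\ell<\pi/2$, we have $Q_i\le-K_2\cos^2\ell$ and $R_i\le K_2\sin^2\ell$. So (A) holds when $H(K_2\sin^2\ell)<K_2\cos^2\ell$. This is the condition $\ell<\ell_0$, where

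$$
\sin^2\ell_0=\begin{cases}1/2,&K_2\le1,\\[2pt] \big(\sqrt{K_2}-\tfrac12\big)/K_2,&K_2\ge1.\end{cases}
$$

The linearization at $\phi^-$ lies in Region I exactly when $\ell^*<\ell_0$. Whenever it does, Theorem 1 gives two nonlinear conclusions.

1. Every solution with $\limsup_{t\to\infty}\max_i|\phi_i-\pi/2|<\ell_0$ converges exponentially to $\phi^-$. Any other equilibrium, and any persistent oscillation, synchronous or not, must reach the edge of this explicit window or lie beyond it.
2. For $\ell^*<\ell<\ell_0$, the basin of $\phi^-$ contains the ball $\|\phi\|_0<(\ell-\ell^*)/C$, because (7) prevents such solutions from leaving $J$. The radius does not depend on $N$ or on the graph.

## 5 Conclusions

The boundary obtained in [1] from Hopf bifurcations is also a sharp boundary for global stability. This is true in all of Region I for synchronous solutions and single-input networks. It is true on every graph once the derivatives are averaged as in (A). Without averaging, it holds on every graph in the parabolic part, and for all-to-all networks in the wedge. It fails for general networks in the wedge, where we constructed a periodic solution.

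The results require constant delays. We have not decided the all-to-all case with $N\ge3$ when the gradients visit both parts of Region I and (A) fails. The counterexample uses two coupling functions and unequal weights, and we do not know whether one exists with identical oscillators on a regular undirected graph.
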